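\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Wbar}{W_{\mathrm{bar}}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\title{Vanishing Ideals of Rigid and Constrained Multiview Varieties}
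\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the multihomogeneous vanishing ideal of the rigid multiview variety, which records the images in $n$ pinhole cameras of two points at unit distance. This proves a 2016 conjecture of Joswig, Kileel, Sturmfels and Wagner, who checked it by computer for $n\le 5$. Our minimal generators have a closed form and cover every real camera arrangement with distinct centers. Those missing from the earlier set-theoretic description are governed by the planes through three centers, which also underlie the recently discovered quartics on fundamental matrix triples. For other hypersurface constraints on the scene, we obtain a sharp degree bound. For arbitrary constraints, including rigid bodies and linkages, we prove a degree bound that is independent of the cameras when no three centers are collinear, and we show that it fails for collinear centers.
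\end{abstract}
\maketitle

\section{Introduction}

The images of one world point in several known cameras satisfy polynomial relations, and these are basic tools of 3D reconstruction~\cite{HZ,KK}. However many cameras there are, all such relations follow from those among two and three views~\cite{AST,APT}. Often something is also known about the scene: two markers may sit at the ends of a rod, or four on a wall. This knowledge imposes further relations on the images. We determine all of them for a rod, and bound their degrees in general.

Throughout, $A=(A_1,\ldots,A_n)$ is an arrangement of $n\ge2$ \emph{cameras}, that is, complex $3\times4$ matrices of rank $3$. Their \emph{centers} $c_i=\ker A_i\in\PP^3$ are assumed to be distinct. Photographing $m$ points defines a rational map
\begin{align*}
\Phi_A:(\PP^3)^{m}&\dashrightarrow(\PP^2)^{mn}\\
(X^{(1)},\ldots,X^{(m)})&\mapsto\left(A_iX^{(a)}\mid 1\le i\le n,\ 1\le a\le m\right).
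\end{align*}

\begin{definition}
Let $W\subset(\PP^3)^m$ be an irreducible variety that meets the domain of $\Phi_A$. Its \emph{constrained multiview variety} is $\overline{\Phi_A(W)}$. We write $J_{A,W}$ for the multihomogeneous vanishing ideal of this variety.
\end{definition}

Three choices of $W$ are worth keeping in mind.
\begin{enumerate}
\item Pairs of points at unit distance form the hypersurface $\Wbar$ with equation
\begin{equation}\label{eq:Q}
Q_{\mathrm{bar}}(X,X')=\sum_{r=1}^3(X_rX'_0-X_0X'_r)^2-(X_0X_0')^2 .
\end{equation}
Its image is the \emph{rigid multiview variety} of~\cite{JKSW}.
\item Coplanar quadruples form the hypersurface $\det(X^{(1)},\ldots,X^{(4)})=0$.
\item The positions of a rigid body or a linkage form a variety that usually has higher codimension.
\end{enumerate}

Our first result settles case (1). Let $\nu_3$ be the number of collinear triples of centers, and $\nu_4$ the number of coplanar quadruples containing no collinear triple. Put
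\[
\alpha=\binom n3+\nu_3,\qquad \beta=3\binom n2+3\binom n3-3\nu_3+2\nu_4 .
\]

\begin{theorem}\label{thm:rigid}
Suppose that no center lies on the conic $X_0=X_1^2+X_2^2+X_3^2=0$, as is automatic for real cameras. Then $J_{A,\Wbar}$ is minimally generated by the following polynomials.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & (quadrics) & (cubics) & (sextics) & (septics) & (octics)\\
\hline
number & $2\binom n2$ & $2\binom n3+4\nu_3$ & $\alpha^2$ & $2\alpha\beta$ & $\beta^2$\\
equations & Prop.~\ref{prop:multiview} & Prop.~\ref{prop:multiview} & \eqref{eq:new} & \eqref{eq:new} & \eqref{eq:new}\\
\hline
\end{tabular}
\end{center}
The multidegrees in the last three columns are the pairs of degrees from Table~\ref{tab:G}.
\end{theorem}

\begin{remark}\label{rem:conjecture}
For centers in general position we have $\nu_3=\nu_4=0$, and the total is
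\[
\tfrac49n^6-\tfrac23n^5+\tfrac1{36}n^4+\tfrac12n^3+\tfrac1{36}n^2-\tfrac13n .
\]
Every generator then involves at most three views of each point. This count, with its distribution over multidegrees, is the conjecture of Joswig, Kileel, Sturmfels and Wagner~\cite[\S3]{JKSW}. They computed the values $11,177,1176,4940$ for $n=2,3,4,5$.
\end{remark}

The products in the table reflect a structure shared by other hypersurfaces.

\begin{theorem}\label{thm:hyper}
Let $m\ge2$, and let $W$ be defined by an irreducible form $Q$ of multidegree $(\kappa_1,\ldots,\kappa_m)$, with all $\kappa_a\ge1$. Suppose that no single substitution $X^{(a)}=c_i$ makes $Q$ identically zero. Then $J_{A,W}$ is minimally generated by the polynomials of Proposition~\ref{prop:multiview} for each point, together with $\mu_{\kappa_1}\cdots\mu_{\kappa_m}$ others, where $\mu_\kappa$ depends only on $\kappa$ and the centers. These others have degree at most $2\kappa_a$ in the images of the $a$-th point, and some of them attain all $m$ bounds.
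\end{theorem}

Our last theorem is less explicit, but it applies to every $W$.

\begin{theorem}\label{thm:uniform}
There is a computable function $D(m,\delta)$ with the following property. If the vanishing ideal $\calI(W)$ is generated in total degree at most $\delta$, and no three centers are collinear, then $J_{A,W}$ is generated in total degree at most $D(m,\delta)$. No such function exists if collinear centers are allowed.
\end{theorem}

\begin{remark}
For fixed $W$ and \emph{generic} cameras, some bound follows from equivariant Noetherianity~\cite{HS}, by treating the camera entries as variables. That argument does not reach special arrangements, such as a ring of cameras around a stage.
\end{remark}

\subsection{Outline}
Section~\ref{sec:fund} fixes notation and collects the known results that we use. Section~\ref{sec:new} constructs the generators in Theorem~\ref{thm:rigid}, explains their geometry, and gives examples. The theorems are proved in Section~\ref{sec:proofs}, without machine computation. Section~\ref{sec:open} lists some remaining questions.

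\subsection{Previous work}
The ideal for one unconstrained point was determined by Aholt, Sturmfels and Thomas for generic cameras~\cite{AST}, and by Agarwal, Pryhuber and Thomas for distinct centers~\cite{APT}. The closest work to ours is~\cite{JKSW}. It obtains octics by substituting two-view triangulations into the polarization of~\eqref{eq:Q}. For centers in general position, it shows that these octics and the one-point relations define the rigid multiview variety as a set. We know of no later progress on its ideal. Recent papers treat a single point confined to a plane~\cite{HrS}, and the elimination of unknown cameras~\cite{ADK}.

Also related is the work of Duff, Korotynskiy, Leykin and Pajdla~\cite{DKLP} on triples of fundamental matrices. They keep the scale of each factor independent, and use a group acting separately on the images to break the search for equations into small problems. The generators they find missing from the literature are quartics, which describe the line through the two epipoles in each image. The same three lines appear in our sextics. Their proof of completeness is a computation for three views, so for arbitrary $n$ we need a different argument.

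That argument rests on the description of products of linear ideals by Conca and Herzog~\cite{CH}. Lemma~\ref{lem:products} extends it, in the case of points, by Castelnuovo's method of restricting to a hyperplane, which is familiar in the study of fat points~\cite{CTV}. For Theorem~\ref{thm:uniform} we adapt the approximation method of Derksen and Sidman~\cite{DS}.

\section{Fundamentals}\label{sec:fund}

Let $S=\CC[X_0,\ldots,X_3]$. The entries of $A_iX$ span the space $L_i\subset S_1$ of linear forms vanishing at $c_i$. Changing coordinates in the $i$-th image only changes the basis of $L_i$, so we work with these spaces instead of the matrices. Put $L_{ij}=L_i\cap L_j$ and $L_{ijk}=L_{ij}\cap L_k$. For distinct indices,
\begin{equation}\label{eq:span}
L_i+L_j=S_1,\qquad L_{ij}+L_{ik}+L_{jk}=S_1\ \text{ if $c_i,c_j,c_k$ are not collinear},
\end{equation}
because in each case the summands have no common zero in $\PP^3$.

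For $u\in\NN^n$, write $|u|=\sum u_i$, and let $\sigma(u)$ be the size of $\supp u=\{i\mid u_i>0\}$. The ideal $\fa_u=\bigcap_i\langle L_i\rangle^{u_i}$ consists of the polynomials that vanish to order at least $u_i$ at each $c_i$.

Let $P=\CC[y_1,\ldots,y_n]$, where $y_i$ is a vector of three variables of degree $\ee_i\in\NN^n$. The \emph{pullback} $y_i\mapsto A_iX$ maps $P_u$ onto
\[
R_u=L_1^{u_1}\cdots L_n^{u_n}\subset S_{|u|}.
\]
Its kernel is the degree-$u$ part of the \emph{multiview ideal} $I_A=J_{A,\PP^3}$. Thus $P/I_A$ is the ring $R=\bigoplus_uR_u$. By~\cite[Lemma 3.2]{CH},
\begin{equation}\label{eq:CH}
R_u=(\fa_u)_{|u|}.
\end{equation}
This is also the case $\kappa=0$ of Proposition~\ref{prop:bound} below.

\begin{proposition}\label{prop:multiview}
The ideal $I_A$ is minimally generated by one quadric $y_i^TF_{ij}y_j$ for each pair of centers, one trilinear cubic for each non-collinear triple, and three trilinear cubics for each collinear triple.
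\end{proposition}

Here $F_{ij}$ is the fundamental matrix of the two cameras.

\begin{proof}
By~\cite{APT}, $I_A$ is generated in the degrees $\ee_i+\ee_j$ and $\ee_i+\ee_j+\ee_k$ with distinct indices, so we only need to count. By~\eqref{eq:CH}, its dimensions in these degrees are $9-8=1$ and $27-17=10$. In the second degree there are nine products of a quadric and a variable.

For a collinear triple, the three quadrics are, in suitable coordinates, the maximal minors of a generic $2\times3$ matrix. They have exactly two linear syzygies, which leaves $10-7=3$ generators.

For a non-collinear triple, write $L_{ijk}=\CC\pi$ and $L_{ij}=\CC\pi\oplus\CC\ell_{ij}$. Choose coordinates $p_i,q_{ij},q_{ik}$ on the $i$-th image that pull back to $\pi,\ell_{ij},\ell_{ik}$. The quadrics become $p_iq_{ji}-p_jq_{ij}$. In a suitable order their leading terms $p_iq_{ji}$, $p_jq_{kj}$, $p_kq_{ik}$ are coprime. So they have no linear syzygy, which leaves $10-9=1$ generator.
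\end{proof}

For $m$ points we use the rings $T=S^{\otimes m}$ and $P^{\otimes m}$. The latter has variables $y_i^{(a)}$ and multidegrees $\uu=(u^1,\ldots,u^m)$. The ideal $J_{A,W}$ contains the sum $I$ of the $m$ copies of $I_A$. A multihomogeneous polynomial lies in $J_{A,W}$ exactly when its pullback vanishes on $W$. Hence the module $K=J_{A,W}/I$ has components
\begin{equation}\label{eq:K}
K_\uu=\calI(W)\cap\left(R_{u^1}\otimes\cdots\otimes R_{u^m}\right)\subset T .
\end{equation}
Let $\fp_{a,i}\subset T$ be the ideal generated by $L_i$ in the variables $X^{(a)}$. It is generated by linear forms, so its positive powers are primary.

Finally, we recall two standard effective bounds.

\begin{proposition}[\cite{Dube}, {\cite[\S3]{BM}}]\label{prop:effective}
Consider an ideal generated in degree at most $\delta$ in $N$ variables over $\CC$. Its elimination ideals are generated in degrees bounded by a computable function of $N$ and $\delta$. If the ideal is homogeneous, the shifts in its minimal free resolution obey a bound of the same kind.
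\end{proposition}

\section{New Sextic, Septic and Octic Constraints}\label{sec:new}

For $\kappa\ge0$, we introduce the graded $P$-module
\[
M^\kappa=\bigoplus_{u\in\NN^n}M^\kappa_u,\qquad M^\kappa_u=(\fa_u)_{|u|-\kappa},
\]
on which $y_i$ acts as multiplication by $A_iX$. By~\eqref{eq:CH}, multiplying any form of degree $\kappa$ by an element of $M^\kappa_u$ gives the pullback of a polynomial in $P_u$. So the elements of $M^\kappa$ turn constraints on the scene into constraints on the images. Since~\eqref{eq:Q} is quadratic in each point, the rod calls for $\kappa=2$. Proposition~\ref{prop:M2} will show that Table~\ref{tab:G} lists minimal generators of $M^2$. It has $\alpha$ entries with $|u|=3$ and $\beta$ entries with $|u|=4$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
degree $u$ & centers involved & generators $g\in M^2_u$\\
\hline
$\ee_i+\ee_j+\ee_k$ & any & a basis of $L_{ijk}$\\
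$2\ee_i+2\ee_j$ & any & $\ell^2,\ \ell\ell',\ \ell'^2$\\
$2\ee_i+\ee_j+\ee_k$ & not collinear & $\ell_{ij}\ell_{ik}$\\
$\ee_i+\ee_j+\ee_k+\ee_l$ & coplanar, no three collinear & $\ell_{ij}\ell_{kl},\ \ell_{ik}\ell_{jl}$\\
\hline
\end{tabular}
\medskip
\caption{Here $\ell,\ell'$ is a basis of $L_{ij}$. In the last two rows, $\ell_{ij}\in L_{ij}$ is any form that does not vanish on the plane spanned by the centers involved.}\label{tab:G}
\end{table}

\subsection{Closed formulas}
By~\eqref{eq:span}, there are $4\times3$ matrices $G_{ij}$ such that $G_{ij}A_i+G_{ji}A_j$ is the identity. A form $\ell\in L_{ij}$ can be read in either of two images, say $\ell=\lambda_i^TA_iX=\lambda_j^TA_jX$. The bilinear vector
\[
\tau^{ij}_\ell=(\lambda_j^Ty_j)\,G_{ij}y_i+(\lambda_i^Ty_i)\,G_{ji}y_j
\]
therefore pulls back to $\ell(X)X$. To each entry $g$ of Table~\ref{tab:G} we attach a $4\times4$ matrix $\Theta_g$ with entries in $P_u$:
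\begin{align}
\Theta_{\ell\ell'}&=\tau^{ij}_\ell\,(\tau^{kl}_{\ell'})^T &&\text{for }\ell\in L_{ij},\ \ell'\in L_{kl},\label{eq:theta4}\\
\Theta_{\pi}&=G_{ij}y_i\,(\tau^{jk}_\pi)^T+G_{ji}y_j\,(\tau^{ik}_\pi)^T &&\text{for }\pi\in L_{ijk}.\label{eq:theta3}
\end{align}
In~\eqref{eq:theta4}, the pairs $ij$ and $kl$ may overlap or coincide. In every case $\Theta_g$ pulls back to $g(X)XX^T$.

We have $Q_{\mathrm{bar}}=\calB(XX^T,X'X'^T)$ for the bilinear form
\[
\calB(U,V)=\sum_{r=1}^3\left(U_{rr}V_{00}-2U_{0r}V_{0r}+U_{00}V_{rr}\right)-U_{00}V_{00}.
\]
Writing $y$ and $y'$ for the images of the two points, our constraints are
\begin{equation}\label{eq:new}
\calB\big(\Theta_g(y),\Theta_{g'}(y')\big)=0,\qquad g,g'\text{ entries of Table~\ref{tab:G}}.
\end{equation}
The left side pulls back to $g(X)g'(X')Q_{\mathrm{bar}}$, so it lies in $J_{A,\Wbar}$.

\subsection{Geometric interpretation}
The vector $\tau^{ij}_\ell$ triangulates $X$ from two views, and it degenerates on the epipolar plane $\ell=0$. Formula~\eqref{eq:theta4} recovers $XX^T$ by triangulating twice, which costs degree four.

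Formula~\eqref{eq:theta3} costs only degree three. For non-collinear centers, it uses the lines $\lambda_i,\lambda_j,\lambda_k$ that join the two epipoles in each image. The quartics of~\cite[\S3]{DKLP} state that $F_{ij}\adj(F_{kj})F_{ki}$ is symmetric, and this matrix is proportional to $\lambda_i\lambda_i^T$. The three lines are images of the single plane $\pi=0$. Thus, whichever two views supply the factors $X$ and $X^T$, the remaining view can supply $\pi$.

\subsection{Comparison with earlier constraints}
The octics of~\cite{JKSW} correspond to taking both $g$ and $g'$ from the second row of Table~\ref{tab:G}. For three general cameras they account for $81$ of the $169$ generators~\eqref{eq:new}. Special arrangements can require generators of a type that the conjecture does not list.

\begin{example}
Place four cameras at the corners of a rectangular ceiling. Then $\nu_3=0$ and $\nu_4=1$, so there are $20+36^2=1316$ minimal generators instead of $1176$. Some of them involve all four views of both points.
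\end{example}

\begin{example}
By Proposition~\ref{prop:bound}, bases of the spaces $L_{ij}$ minimally generate $M^1$, so $\mu_1=n(n-1)$. For four coplanar points, the additional generators in Theorem~\ref{thm:hyper} are therefore $n^4(n-1)^4$ octics. Each is the determinant of four vectors $\tau^{ij}_\ell$, one for each point.
\end{example}

In higher codimension, a generator may have to involve every view.

\begin{example}\label{ex:collinear}
Let $n\ge3$ be odd, and let $\zeta$ be a primitive $n$-th root of unity. Put
\[
X(r,s)=\big(1:s+s^{-1}:r(s-s^{-1}):0\big),
\]
and let $W$ be the closure of the set of pairs $(X(r,s),X(r,\zeta s))$. By Proposition~\ref{prop:effective}, $\calI(W)$ is generated in degrees bounded independently of $n$. With $b_i=2\zeta^i$, the cameras
\[
A_iX=\big(X_1-(b_i+b_i^{-1})X_0,\ X_2,\ X_3\big),\qquad 1\le i\le n,
\]
have distinct collinear centers. The images of the two points are $(1:rf_i(s):0)$ and $(1:rf_i(\zeta s):0)$, where
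\[
f_i(s)=\frac{s^2-1}{(s-b_i)(s-b_i^{-1})}=s\frac{d}{ds}\log\left(s+s^{-1}-b_i-b_i^{-1}\right).
\]
The product of the arguments of these logarithms is $s^{-n}(s^n-2^n)(s^n-2^{-n})$, which is invariant under $s\mapsto\zeta s$. Hence
\begin{equation}\label{eq:cycle}
\textstyle\sum_if_i(s)=\sum_if_i(\zeta s).
\end{equation}

Regard each of these $2n$ functions as an edge joining its two poles. The edges join $2\zeta^i$ to $\zeta^{-i}/2$ and to $\zeta^{-i-2}/2$. As $n$ is odd, they form a single cycle. In any nonempty proper subfamily, some pole belongs to only one function. So every proper subfamily is linearly independent.

Now specialize the $2n$ image points to $(1:z_1:0),\ldots,(1:z_{2n}:0)$. A multihomogeneous element of $J_{A,W}$ of degree less than $2n$ omits some image point. Comparing coefficients of $r^0$ and $r^1$ shows that it specializes into $\langle z_1,\ldots,z_{2n}\rangle^2$. On the other hand, homogenizing~\eqref{eq:cycle} gives an element of $J_{A,W}$ that specializes to a nonzero linear form. Thus $J_{A,W}$ needs a generator of degree at least $2n$.
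\end{example}

\section{Proofs of Main Results}\label{sec:proofs}

Theorems~\ref{thm:rigid} and~\ref{thm:hyper} depend on the following lemma. Let $\Pi(u,d)$ be the span of those products of $d$ linear forms that lie in $\fa_u$. A nonzero product lies in $\fa_u$ exactly when, for each $i$, at least $u_i$ of its factors vanish at $c_i$.

\begin{lemma}\label{lem:products}
If $|u|\le2d$, then $(\fa_u)_d=\Pi(u,d)$.
\end{lemma}

\begin{proof}
We use induction on $d$. If $\sigma(u)\le1$, then $\fa_u$ is a monomial ideal in suitable coordinates and the lemma holds. This covers $d=0$.

Suppose $\sigma(u)\ge2$. Define the weight of a line to be the sum of the $u_i$ over the centers on it. Choose a line $\Lambda$ of maximal weight $w$, and a plane $H=\{h=0\}$ that contains $\Lambda$ and no center outside $\Lambda$. Write $u=u'+v$, where $u'$ is supported on $\Lambda$ and $v$ is supported off $\Lambda$. Then $|u'|=w$, and $\sigma(u')\ge2$ by maximality.

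\smallskip
\emph{Claim.} Let $g$ be a product of $e$ linear forms on $H$ that vanishes to order at least $u'_i$ at each $c_i\in\Lambda$. If $0\le v'\le v$ and $w+|v'|\le2e$, then $g$ is the restriction of an element of $\Pi(u'+v',e)$.
\smallskip

We prove the claim by induction on $e$. A linear form on $H$ has an extension that vanishes at any one prescribed point off $H$. If $|v'|\le e$, we may therefore extend the factors of $g$ so that $v'_i$ of them vanish at $c_i$ for each $i$, and we are done.

Otherwise $w<e<|v'|$. At most $w$ factors are needed for the vanishing on $\Lambda$. So $g=\lambda g'$, where $\lambda$ is linear and $g'$ still has the required vanishing. Since $|v'|$ exceeds the weight of every line, $\supp v'$ contains indices $i,j,k$ of non-collinear centers. The lines $c_ic_j$ and $c_ic_k$ meet $H$ in distinct points. Hence $\lambda=(\ell+\ell')|_H$ for some $\ell\in L_{ij}$ and $\ell'\in L_{ik}$. By induction, $g'$ has extensions
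\[
g_1\in\Pi(u'+v'-\ee_i-\ee_j,e-1),\qquad g_2\in\Pi(u'+v'-\ee_i-\ee_k,e-1).
\]
Then $\ell g_1+\ell'g_2$ lies in $\Pi(u'+v',e)$ and extends $g$. This proves the claim.

Now let $f\in(\fa_u)_d$. Choose coordinates $x_0,x_1,z$ on $H$ with $\Lambda=\{z=0\}$. The ideal of each point of $\Lambda$ is homogeneous in $z$. So every term $z^pf_p(x_0,x_1)$ of $f|_H$ vanishes to order at least $u_i'$ at each $c_i\in\Lambda$. Binary forms split into linear factors, so the claim applies to these terms, with $e=d$ and $v'=v$.

After subtracting an element of $\Pi(u,d)$, we may thus assume $f=hf'$. Then $f'\in\fa_{u''}$, where $u''=u-\sum_{i\in\supp u'}\ee_i$. As $|u''|\le2(d-1)$, induction gives $f'\in\Pi(u'',d-1)$. Hence $f\in\Pi(u,d)$.
\end{proof}

Call an element of $M^\kappa_u$ \emph{decomposable} if it lies in $\sum_{i\in\supp u}L_iM^\kappa_{u-\ee_i}$. Bases modulo decomposable elements form a minimal generating set of $M^\kappa$. We let $\mu_\kappa$ be its size.

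\begin{proposition}\label{prop:bound}
The module $M^\kappa$ is generated in degrees $|u|\le2\kappa$, and it has a minimal generator with $|u|=2\kappa$.
\end{proposition}

\begin{proof}
Let $|u|>2\kappa$ and $d=|u|-\kappa$, so that $d\le|u|<2d$. By Lemma~\ref{lem:products}, it suffices to decompose a nonzero product $\ell_1\cdots\ell_d\in\fa_u$. For each $i$, put the label $i$ on $u_i$ of the factors that vanish at $c_i$. Some factor, say $\ell_1$, carries at most one label. Put $g=\ell_2\cdots\ell_d$.

If $\ell_1$ has the label $i$, then $\ell_1\in L_i$ and $g\in M^\kappa_{u-\ee_i}$. If $\ell_1$ has no label, then $g\in\fa_u$, and some other factor has two labels $i\ne j$ because $|u|\ge d$. So $g$ lies in both $M^\kappa_{u-\ee_i}$ and $M^\kappa_{u-\ee_j}$, while $\ell_1\in L_i+L_j$. In either case $\ell_1g$ is decomposable.

For $u=\kappa\ee_1+\kappa\ee_2$ we have $M^\kappa_u=\Sym^\kappa L_{12}\neq0$. No nonzero element is decomposable, since a nonzero form of degree $\kappa-1$ cannot vanish to order $\kappa$.
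\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
By~\eqref{eq:CH} and~\eqref{eq:K}, $K_\uu$ consists of the multiples $Qg$ of multidegree $(|u^1|,\ldots,|u^m|)$ that lie in every ideal $\fp_{a,i}^{u^a_i}$. By hypothesis $Q\notin\fp_{a,i}$. Since the powers are primary, $Qg$ lies in them if and only if $g$ does. Multiplication by $Q$ is therefore an isomorphism of multigraded $P^{\otimes m}$-modules
\begin{equation}\label{eq:tensor}
M^{\kappa_1}\otimes_\CC\cdots\otimes_\CC M^{\kappa_m}\ \cong\ K .
\end{equation}
The left side is minimally generated by the tensor products of minimal generators of its factors. Their lifts to $J_{A,W}$, together with minimal generators of $I$, generate $J_{A,W}$.

No lift is redundant, as we see by reducing modulo $I$. Moreover $K_\uu=0$ as soon as some $u^a=0$. Since $m\ge2$, the ideals $J_{A,W}$ and $I$ agree in every multidegree that involves only one point. So no generator of $I$ is redundant either. The statements about degrees follow from Proposition~\ref{prop:bound}.
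\end{proof}

\begin{proposition}\label{prop:M2}
The entries of Table~\ref{tab:G} minimally generate $M^2$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:bound}, we may assume $|u|\le4$. If $M^2_u\ne0$, then every $u_i$ is at most $|u|-2$. This leaves the four shapes of $u$ in the table. For the first two, $M^2_u$ equals $L_{ijk}$ and $\Sym^2L_{ij}$ respectively, and no nonzero element is decomposable.

Let $u=2\ee_i+\ee_j+\ee_k$. Then $M^2_u$ consists of the elements of $\Sym^2L_i$ that vanish at $c_j$ and $c_k$, and its decomposable part is $L_iL_{ijk}$. For collinear centers, both spaces equal $L_iL_{ij}$. Otherwise $L_{ijk}=\CC\pi$, and $\pi,\ell_{ij},\ell_{ik}$ is a basis of $L_i$. Vanishing at $c_j$ and $c_k$ excludes the monomials $\ell_{ik}^2$ and $\ell_{ij}^2$, so $M^2_u=\pi L_i\oplus\CC\ell_{ij}\ell_{ik}$.

Let $u=\ee_i+\ee_j+\ee_k+\ee_l$. Then $M^2_u$ consists of the quadrics through four centers. Its decomposable part is the sum of $L_lL_{ijk}$ and the three analogous spaces. There are four cases.
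\begin{enumerate}
\item The centers span $\PP^3$. Taking them as coordinate points, both spaces are spanned by the squarefree quadratic monomials.
\item They span a plane $\pi=0$, and no three are collinear. The decomposable part is $\pi S_1$ by~\eqref{eq:span}. The quotient is the pencil of conics through four points, which has the basis $\ell_{ij}\ell_{kl},\ell_{ik}\ell_{jl}$.
\item They span a plane $\pi=0$, and $c_i,c_j,c_k$ lie on the line $\pi=\ell=0$. A quadric in $M^2_u$ contains this line, so it has the form $\pi f+\ell g$. Vanishing at $c_l$ forces $g\in L_l$. Both $\pi S_1=\pi L_i+\pi L_j$ and $\ell L_l$ are decomposable.
\item They are collinear. Both spaces equal $L_{ij}S_1$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The form $Q_{\mathrm{bar}}$ is divisible by neither $X_0$ nor $X_0'$, and its dehomogenization is an irreducible quadric. So it is irreducible. Substituting $X=c$ gives the equation of a sphere if $c$ is a finite point. If $c=(0:x_1:x_2:x_3)$, it gives $(x_1^2+x_2^2+x_3^2)X_0'^2$. By symmetry in $X$ and $X'$, the hypotheses of Theorem~\ref{thm:hyper} hold. Under~\eqref{eq:tensor}, the polynomial in~\eqref{eq:new} is a lift of $g\otimes g'$. The result now follows from Propositions~\ref{prop:multiview} and~\ref{prop:M2}.
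\end{proof}

In higher codimension we no longer have~\eqref{eq:tensor}, and we use cohomology instead. Let $Z$ be a projective variety. Call a coherent sheaf $\calF$ on $\PP^N\times Z$ \emph{$r$-regular} if $H^p(\calF(d))=0$ for all $p>0$ and $d\ge r-p$. Here the twist is taken in the factor $\PP^N$ only. The next lemma is a relative form of the argument in~\cite{DS}.

\begin{lemma}\label{lem:DS}
Let $\calF,\calG$ be coherent sheaves on $\PP^N\times Z$. Suppose that $h\colon\calF\to\calF(1)$ factors through $\calG$ for every linear form $h$ on $\PP^N$. If $\calG$ is $r$-regular, then $\calF$ is $(r+1)$-regular.
\end{lemma}

\begin{proof}
A general $h$ is a nonzerodivisor on both sheaves. Let $H$ be its zero locus. The long exact sequence shows that $\calG|_H$ is $r$-regular. Hence $\calF|_H$ is $(r+1)$-regular, by induction on $N$; for $N=0$ it is zero. For $p>0$ and $d\ge r+1-p$, the map $h\colon H^p(\calF(d-1))\to H^p(\calF(d))$ is therefore surjective. It also factors through $H^p(\calG(d-1))=0$.
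\end{proof}

\begin{lemma}\label{lem:gap}
Assume that $\calI(W)$ is generated in degree at most $\delta$ and that no three centers are collinear. For each $s$ there is an $s'>s$, computable from $m,\delta,s$, with the following property. If no $\sigma(u^a)$ lies in the interval $(s,s']$ and some $\sigma(u^a)$ exceeds $s'$, then $K$ has no minimal generator of degree $\uu$.
\end{lemma}

\begin{proof}
Number the points so that $\sigma(u^a)>s$ exactly for $a\le b$. Put $T'=S^{\otimes b}$ and $U=R_{u^{b+1}}\otimes\cdots\otimes R_{u^m}$, so that $T'\otimes U\subset T$ is a free $T'$-module. For $\vv=(v^1,\ldots,v^b)\in(\NN^n)^b$, consider its submodule
\[
N_\vv=\calI(W)\cap\left(\fa_{v^1}\otimes\cdots\otimes\fa_{v^b}\otimes U\right),
\]
and the associated sheaf $\calN_\vv$ on $(\PP^3)^b$. The submodule is cut out by the prime $\calI(W)$ and by powers of the primes $\fp_{a,i}$. None of these primes contains the irrelevant ideal of $T'$. So $N_\vv$ is saturated, and $H^0(\calN_\vv(\dd))=(N_\vv)_\dd$ for every $\dd=(d_1,\ldots,d_b)$.

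\smallskip
\emph{Step 1: one camera for each point.} We find a number $\gamma$, computable from $m,\delta,s$, such that
\begin{equation}\label{eq:vanish}
H^p(\calN_\vv(\dd))=0\quad\text{for all }p>0
\end{equation}
whenever $\sigma(v^a)\le1$ and $d_a\ge|v^a|+\gamma$ for all $a\le b$.

For $a\le b$, choose $i(a)$ with $\supp v^a\subset\{i(a)\}$. Let $E$ be the polynomial ring over $T'$ in the vectors $y^{(a)}_{i(a)}$ for $a\le b$, and $y^{(a)}_i$ for $a>b$ and $i\in\supp u^a$. With new variables $t_{a,i}$, define a map of $T'$-algebras
\[
\psi\colon E\to T[t],\qquad y_i^{(a)}\mapsto t_{a,i}A_iX^{(a)}.
\]
Both $I'=\ker\psi$ and $J'=\psi^{-1}(\calI(W)T[t])$ are elimination ideals, and both are homogeneous in each vector of variables of $E$. The number of variables is bounded in terms of $m$ and $s$. By Proposition~\ref{prop:effective} and a mapping cone, $J'/I'$ has a finite multigraded free resolution over $E$ whose shifts are at most some $\gamma=\gamma(m,\delta,s)$.

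Take the part of this resolution of degree $(\vv,u^{b+1},\ldots,u^m)$ in the $y$-variables. It is a finite free resolution over $T'$ of the shifted module $N_\vv(|v^1|,\ldots,|v^b|)$, with all shifts at most $\gamma$. For $\dd$ as above, $\calN_\vv(\dd)$ is thus resolved by sums of line bundles of nonnegative multidegree. These have no higher cohomology, which proves~\eqref{eq:vanish}.

\smallskip
\emph{Step 2: many cameras.} Put $\rho(0)=0$, and $\rho(v)=|v|-\lfloor(\sigma(v)-1)/2\rfloor$ for $v\ne0$. We show by induction on $q=0,\ldots,b$ that~\eqref{eq:vanish} holds whenever
\begin{align*}
&d_a\ge\rho(v^a)+\gamma+3m&&\text{for }a\le q,\\
&d_a\ge|v^a|+\gamma\ \text{ and }\ \sigma(v^a)\le1&&\text{for }a>q.
\end{align*}
Step 1 is the case $q=0$. For $q\ge1$, fix such $v^a$ and $d_a$ for all $a\ne q$. Let $\calF_v$ be the sheaf $\calN_\vv$ with $v^q=v$, twisted by these $d_a$. It suffices to prove that $\calF_v$ is $(\rho(v)+\gamma+3m)$-regular with respect to the $q$-th factor. We do so by induction on $|v|$.

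If $\sigma(v)\le1$, this follows from the case $q-1$, because cohomology vanishes above degree $3m$.

If $\supp v=\{i,j\}$, put $\calG=\calF_{v-\ee_i}\oplus\calF_{v-\ee_j}$. Multiplication by $\ell\in L_i$ factors as $\calF_v\subset\calF_{v-\ee_i}\to\calF_v(1)$, and similarly for $j$.

If $\sigma(v)\ge3$, choose distinct $i,j,k\in\supp v$ and put
\[
\calG=\calF_{v-\ee_i-\ee_j}\oplus\calF_{v-\ee_i-\ee_k}\oplus\calF_{v-\ee_j-\ee_k}.
\]
Multiplication by $\ell\in L_{ij}$ factors through the first summand, and similarly for the other pairs.

In both cases, \eqref{eq:span} shows that multiplication by any linear form factors through $\calG$. Each summand $\calF_{v'}$ of $\calG$ has $\rho(v')\le\rho(v)-1$. In the last case this holds because $|v'|=|v|-2$ and $\sigma(v')\ge\sigma(v)-2$. Lemma~\ref{lem:DS} completes the induction.

\smallskip
\emph{Step 3: decomposition.} Put $s'=s+2(\gamma+3m+4)$, and suppose $\sigma(u^a)>s'$ for all $a\le b$, with $b\ge1$. Take $\vv=(u^1,\ldots,u^b)$ and $d_a=|u^a|$. Then $K_\uu=(N_\vv)_\dd$ and $d_a-4\ge\rho(u^a)+\gamma+3m$.

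Let $\epsilon=(1,0,\ldots,0)$. The Koszul complex on the coordinates of $X^{(1)}$ gives an exact sequence
\[
0\to\calN_\vv(\dd-4\epsilon)\to\cdots\to S_1\otimes\calN_\vv(\dd-\epsilon)\to\calN_\vv(\dd)\to0 .
\]
By Step 2, no term has higher cohomology. Taking sections gives $K_\uu=S_1\cdot(N_\vv)_{\dd-\epsilon}$. For every $i\in\supp u^1$, equations~\eqref{eq:CH} and~\eqref{eq:K} give
\[
(N_\vv)_{\dd-\epsilon}\subset K_{(u^1-\ee_i,u^2,\ldots,u^m)}.
\]
Since $S_1=L_i+L_j$ for two such indices, $K_\uu$ is generated from lower degrees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Put $s_0=0$ and $s_{q+1}=s_q'$, using Lemma~\ref{lem:gap}. Suppose that some $\sigma(u^a)$ exceeds $s_m$. The other $m-1$ support sizes miss one of the $m$ intervals $(s_q,s_{q+1}]$ with $0\le q<m$. So $K$ has no minimal generator of degree $\uu$.

It follows that $J_{A,W}$ is generated by $I$ and the ideals $J_{A',W}$, where $A'$ runs over subarrangements of at most $ms_m$ cameras. The ideal $I$ is generated in degree at most three. Each $J_{A',W}$ is obtained by eliminating $X$ and $t$ from
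\[
\calI(W)+\big\langle y_i^{(a)}-t_{a,i}A_iX^{(a)}\ \big|\ A_i\in A',\ 1\le a\le m\big\rangle .
\]
Proposition~\ref{prop:effective} bounds its generators in terms of $m$ and $\delta$. The last sentence of the theorem is Example~\ref{ex:collinear}.
\end{proof}

The isomorphism~\eqref{eq:tensor} also gives information about higher syzygies. The ring $R$ is Cohen--Macaulay of dimension $n+3$ by~\cite{CDG}. The rigid multiview ring has dimension $2n+5$, but its depth does not grow with $n$.

\begin{proposition}\label{prop:depth}
In Theorem~\ref{thm:rigid}, suppose $\nu_3=0$. Then $P^{\otimes2}/J_{A,\Wbar}$ has depth $7$, and hence projective dimension $6n-7$.
\end{proposition}

\begin{proof}
Choose $h\in S_1$ vanishing at no center. Put $\bar S=S/\langle h\rangle$ and $\bar M^\kappa=\bigoplus_u\bar S_{|u|-\kappa}$. Each $L_i$ maps isomorphically onto $\bar S_1$. So $\bar M^0$ is the coordinate ring of $3\times n$ matrices of rank at most one, and $\bar M^1$ is isomorphic to the ideal generated by a row. The quotient by that ideal is the corresponding ring for $2\times n$ matrices. Determinantal rings are Cohen--Macaulay, so both modules have depth $n+2$. Define $C$ by the second of the exact sequences
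\[
0\to M^1\xrightarrow{h}R\to\bar M^0\to0,\qquad 0\to M^2\xrightarrow{h}M^1\to\bar M^1\to C\to0.
\]
The first shows that $M^1$ has depth $n+3$.

Since the spaces $L_{ij}$ generate $M^1$, the component $C_u$ is the part of degree $|u|-1$ in $\bar S/\langle L_{ij}\mid i\ne j\in\supp u\rangle$. By~\eqref{eq:span}, it vanishes for $\sigma(u)\ge3$. The components with $\sigma(u)=2$ form a submodule, which is a direct sum of polynomial rings in two variables. The quotient is a direct sum of polynomial rings in three variables. Thus $C$ has depth $2$.

By the depth lemma, the image of $M^1$ in $\bar M^1$ has depth $3$, and $M^2$ has depth $4$. Hence $K\cong M^2\otimes M^2$ has depth $8$. Since $R\otimes R$ has depth $2n+6>8$, its quotient by $K$ has depth $7$.
\end{proof}

\section{Open Problems}\label{sec:open}

Theorem~\ref{thm:rigid} and Proposition~\ref{prop:depth} give the first step and the length of a minimal free resolution.

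\begin{problem}
Find all multigraded Betti numbers of $M^2$ and of $J_{A,\Wbar}$.
\end{problem}

The function in Theorem~\ref{thm:uniform} comes from iterating general elimination bounds, and we do not expect it to be close to optimal.

\begin{problem}
Determine minimal generators for a rigid triangle. For a rigid body with $m$ marked points, is there a degree bound independent of $m$?
\end{problem}

Finally, the variety in Example~\ref{ex:collinear} changes with $n$ and is not defined by distances.

\begin{problem}
For a fixed linkage, are the generator degrees bounded over all arrangements with distinct centers, including collinear ones?
\end{problem}

\end{document}
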